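\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{On the change of the Jordan structure under small perturbations
of prescribed rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jordan structures that occur arbitrarily close to a complex matrix are
described by a classical majorization theorem. If only some rows may be
perturbed, the problem amounts to describing the Jordan structures of $A+BF$
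for arbitrarily small $F$. We solve this problem for every pair $(A,B)$,
allowing the eigenvalues to split in any way. The answer is an explicit system
of rank inequalities, which can be checked in polynomial time. It is not
determined by the similarity and feedback invariants of the data. The result
extends to regular matrix pencils and polynomials. For singular pencils, we
prove that the corresponding problem is NP-hard.
\end{abstract}

\noindent{\bf Keywords}. Jordan canonical form, Weyr characteristic, row
perturbation, state feedback, matrix pencil, majorization, submodular function.

\noindent{\bf AMS Subject Classification}. 15A18, 15A21, 15A22, 47A55, 93B55.

\section{Introduction}

Gohberg and Kaashoek \cite{gk} asked how the partial multiplicities of an
eigenvalue can change under small perturbations. The answer was found by den
Boer and Thijsse \cite{bt} and by Markus and Parilis \cite{mp}: an eigenvalue
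can split into eigenvalues with given Weyr characteristics if and only if the
union of these is majorized by the original one. Pokrzywa \cite{pok} obtained
the corresponding result for the Kronecker canonical form of matrix pencils.
These theorems underlie the description of the closures of orbits and bundles
\cite{dd,eek}.

In all these results every entry may be perturbed. Often, however, some rows
are exact. In a companion matrix, for instance, only one block row carries
data. The admissible perturbations of $A$ then have the form $A+BF$, where $B$
consists of some columns of the identity and $F$ is small. Since the problem is
invariant under changes of basis, we may let $B$ be arbitrary. It then asks
which Jordan structures can be assigned to the system $\dot x=Ax+Bu$ by state
feedback of arbitrarily small gain. Without the smallness requirement, the
assignment problem was solved by Rosenbrock \cite{ros} for controllable pairs
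and by Zaballa \cite{zab} in general.

Beitia, de Hoyos and Zaballa studied small perturbations of one row in
\cite{bhz1}, and of several rows in \cite{bhz2,bhz3}. Dodig and Sto\v si\'c
\cite{ds} characterized the feedback invariants of a rectangular matrix under
small perturbations of one row. We know of no characterization that is valid
for every pair $(A,B)$. (We have not had access to the full texts of
\cite{bhz1,bhz2,bhz3}, and we claim no novelty for the special cases in
Example~\ref{ex:special}.) One difficulty is that the answer depends on the
position of the reachable subspace among the invariant subspaces of $A$, and
the usual invariants do not record this position (Example~\ref{ex:seven}).

We address the following two questions:
\begin{enumerate}
\item[Q1.] Which Jordan structures does $A+BF$ attain for arbitrarily small $F$?
\item[Q2.] Is there a comparable answer for the Kronecker structure of a pencil
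in which only prescribed rows are perturbed?
\end{enumerate}
Theorem~\ref{th:main} answers Q1 with no assumption on $A$, on $B$, or on the
prescribed structure. The answer to Q2 is affirmative for regular pencils, and
even for regular matrix polynomials (Theorem~\ref{th:poly}). For singular
pencils, no criterion can be checked in polynomial time unless
$\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{th:hard}).

Section~\ref{sec:def} contains the definitions and a reduction to one
eigenvalue. In Section~\ref{sec:chains} we solve an existence problem for
chains of subspaces, which is used in Section~\ref{sec:main} to answer Q1.
Singular pencils are treated in Section~\ref{sec:hard}, and
Section~\ref{sec:concl} lists some remaining questions.

\section{Basic definitions and notation}\label{sec:def}

Throughout, $A\in\CC^{n\times n}$ and $B\in\CC^{n\times k}$. The {\em reachable
subspace}
$$\cR:=\im[\,B\ \ AB\ \cdots\ A^{n-1}B\,]$$
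is $A$-invariant, and $A_u$ denotes the map induced by $A$ on $\CC^n/\cR$. For
a vector $x$ and a set of indices $S$, we write $x(S):=\sum_{j\in S}x_j$.

\subsection{Splittings of eigenvalues}

The {\em Weyr characteristic} of $A$ at $\mu$ is the partition $W(\mu,A)$ with
parts
$$W_j(\mu,A):=\rank(A-\mu I)^{j-1}-\rank(A-\mu I)^j,\qquad j\ge1.$$
Partitions are padded with zeros. The {\em union} of several partitions lists
all their parts in non-increasing order. We write $a\prec b$ if
$a_1+\dots+a_j\le b_1+\dots+b_j$ for all $j$. Fix pairwise disjoint closed
discs $D_\mu$ centered at the eigenvalues $\mu$ of $A$.

\begin{definition}
A {\em splitting} of $A$ assigns to each eigenvalue $\mu$ a list of partitions
$w^0,w^1,\dots,w^t$, with $t\ge0$, whose sizes add up to the algebraic
multiplicity of $\mu$. Only $w^0$ may be zero. A matrix $A'$ {\em realizes} the
splitting if, for each $\mu$,
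\begin{itemize}
\item $W(\mu,A')=w^0$, and
\item $A'$ has exactly $t$ other distinct eigenvalues in $D_\mu$, with Weyr
characteristics $w^1,\dots,w^t$.
\end{itemize}
The splitting is {\em attainable} if for every $\varepsilon>0$ it is realized by
some $A+BF$ with $\|F\|<\varepsilon$.
\end{definition}

We distinguish $w^0$ because the eigenvalues of $A_u$ cannot move. Taking $t=0$
at every $\mu$ gives the problem of approximating $A$ by matrices $A+BF$ in one
fixed similarity orbit.

\subsection{Some basic results}

Let $\cR_\mu:=\cR\cap\ker(A-\mu I)^n$, so that $\cR=\bigoplus_\mu\cR_\mu$.

\begin{lemma}\label{lem:red}
A splitting is attainable if and only if, for each eigenvalue $\mu$, its part at
$\mu$ is realized by arbitrarily small perturbations of
$A|_{\ker(A-\mu I)^n}$ whose image lies in $\cR_\mu$.
\end{lemma}

\begin{proof}
Let $\mathcal M:=\{E\in\CC^{n\times n}:\im E\subseteq\cR\}$. For small
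$Z\in\mathcal M$ and any $F$, the matrix
$$\Phi(Z,F):=(I+Z)^{-1}(A+BF)(I+Z)-A$$
belongs to $\mathcal M$. The derivative of $\Phi$ at the origin is
$(Z,F)\mapsto AZ-ZA+BF$. Its image contains all matrices $A^iBF$, by induction
on $i$, since
$$A^{i+1}BF=(AZ-ZA)+A^iB(FA)\qquad\text{for }Z=A^iBF.$$
Hence the derivative is onto $\mathcal M$. By the implicit function theorem,
for each small $E\in\mathcal M$ the matrix $A+E$ is similar to some $A+BF$, with
$F\to0$ as $E\to0$. So we may replace the perturbations $BF$ by all
$E\in\mathcal M$. The ``if'' part follows by taking direct sums.

Conversely, for small $E\in\mathcal M$, let $P_\mu(E)$ be the spectral
projection of $A+E$ associated with $D_\mu$. It preserves $\cR$, and the map it
induces on $\CC^n/\cR$ does not depend on $E$. Thus
$T:=\sum_\mu P_\mu(E)P_\mu(0)$ satisfies $T-I\in\mathcal M$, and $T\to I$ as
$E\to0$. The matrix $T^{-1}(A+E)T$ commutes with every $P_\mu(0)$ and differs
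from $A$ by a small element of $\mathcal M$. Its restrictions to the subspaces
$\ker(A-\mu I)^n$ are the required perturbations.
\end{proof}

\section{The jumps of a chain of subspaces}\label{sec:chains}

In this section $N$ is a nilpotent map on a finite-dimensional complex space
$R$, and $q\ge1$ is fixed. A {\em chain} is a sequence $X$ of subspaces
$$R=X_0\supseteq X_1\supseteq\dots\supseteq X_q=0,\qquad
NX_{j-1}\subseteq X_j\quad(1\le j\le q).$$
Its {\em jump vector} $x^X\in\mathbb Z^q$ has entries
$x^X_j:=\dim X_{j-1}-\dim X_j$. Inclusions, sums and intersections of chains are
taken termwise. Sums and intersections of chains are chains, and
\begin{equation}\label{eq:mod}
x^{X+Y}+x^{X\cap Y}=x^X+x^Y.
\end{equation}
Given a chain $G$, let $\cC(G)$ be the set of chains containing $G$. For
$S=\{s_1<\dots<s_p\}\subseteq\{1,\dots,q\}$, set
\begin{equation}\label{eq:fG}
f_G(S):=\dim R-\dim\Big(N^pR+\sum_{i=1}^pN^{p-i}G_{s_i}\Big).
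\end{equation}

Our goal is Theorem~\ref{th:chain}, which describes the jump vectors of the
chains in $\cC(G)$. These chains correspond to the submodules of a module over a
preprojective algebra of type $A$. The convex hull of their jump vectors is then
a Harder--Narasimhan polytope in the sense of Baumann, Kamnitzer and Tingley
\cite{bk,bkt}. In that language the next three lemmas are in substance known,
and the dimension count in Lemma~\ref{lem:root} is a form of a formula of
Crawley-Boevey \cite{cb}. We give elementary proofs.

\begin{lemma}\label{lem:max}
For every $S$, we have $\max_{X\in\cC(G)}x^X(S)=f_G(S)$.
\end{lemma}

\begin{proof}
Let $X\in\cC(G)$, and set $U_0:=R$ and $U_i:=NU_{i-1}+X_{s_i}$. Each $U_{i-1}$
is $N$-invariant and contains $X_{s_i-1}$. The map induced by $N$ on
$U_{i-1}/X_{s_i}$ has cokernel $U_{i-1}/U_i$, and its kernel contains
$X_{s_i-1}/X_{s_i}$. Hence $x^X_{s_i}\le\dim U_{i-1}-\dim U_i$. Summing over $i$
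gives $x^X(S)\le f_X(S)\le f_G(S)$.

To get equality, define $X$ backwards by $X_q:=0$ and
$$X_{j-1}:=\begin{cases}N^{-1}(X_j)&\text{if }j\in S,\\
X_j+G_{j-1}&\text{if }j\notin S,\end{cases}$$
where $N^{-1}$ denotes the preimage in $R$. Then $X\in\cC(G)$. Put
$s_{p+1}:=q+1$ and $Z_i:=X_{s_{i+1}-1}$, so that $X_{s_i}=G_{s_i}+Z_i$ and
$Z_{i-1}=N^{-1}(X_{s_i})$. Put also $Y_0:=R$ and $Y_i:=NY_{i-1}+G_{s_i}$. Then
$$Y_i+Z_i=NY_{i-1}+X_{s_i},\qquad N^{-1}(Y_i+Z_i)=Y_{i-1}+Z_{i-1}.$$
So $N$ induces an injection $R/(Y_{i-1}+Z_{i-1})\to R/(Y_i+Z_i)$. Its cokernel
$R/(NR+X_{s_i})$ has the same dimension as the kernel of $N$ on $R/X_{s_i}$,
namely $x^X_{s_i}$. Since $Y_0=R$ and $Z_p=0$, summing over $i$ gives
$x^X(S)=\dim R/Y_p=f_G(S)$.
\end{proof}

For $\theta\in\mathbb R^q$, let $\cC_\theta$ be the set of chains in $\cC(G)$
that maximize $\theta\cdot x^X$. By \eqref{eq:mod}, it is closed under sums and
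intersections. A {\em root} is a vector in $\mathbb Z^q$ with one entry $1$, one
entry $-1$, and all other entries zero.

\begin{lemma}\label{lem:root}
Let $X\subsetneq Y$ be chains in $\cC_\theta$, with no chain of $\cC_\theta$
strictly between them. Then $x^Y-x^X$ is a root.
\end{lemma}

\begin{proof}
Let $P_j:=Y_j/X_j$ and $\beta_j:=\dim P_j$, so that $\beta_0=\beta_q=0$. The
inclusions induce maps $\iota_j:P_j\to P_{j-1}$, and $N$ induces maps
$\alpha_j:P_{j-1}\to P_j$. For a tuple $\varphi=(\varphi_j)$ of endomorphisms of
the spaces $P_j$, set
$$d_j\varphi:=(\varphi_{j-1}\iota_j-\iota_j\varphi_j,\
\varphi_j\alpha_j-\alpha_j\varphi_{j-1}),\qquad
\mathcal E:=\bigcap_{j=1}^q\ker d_j.$$
Let $\varphi\in\mathcal E$. The preimages in $Y_j$ of $\ker\varphi_j$ and of
$\im\varphi_j$ form chains $X'$ and $X''$ between $X$ and $Y$, with
$x^{X'}+x^{X''}=x^X+x^Y$. So both belong to $\cC_\theta$, and $X'$ is either $X$
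or $Y$. That is, $\varphi$ is invertible or zero. Subtracting from $\varphi$ one
of its eigenvalues, we see that $\mathcal E$ consists of the scalars. The tuple
induced by $N$ is a nilpotent element of $\mathcal E$, so it is zero. Hence
$\iota_j\alpha_j=0$ and $\alpha_j\iota_j=0$.

If $d_j\varphi=(a,b)$ and $d_j\psi=(a',b')$, these two identities give
$$\tr(ab')=\tr(\varphi_{j-1}\iota_j\psi_j\alpha_j)
+\tr(\psi_{j-1}\iota_j\varphi_j\alpha_j)=\tr(a'b).$$
Thus $\im d_j$ is isotropic for the nondegenerate form $\tr(ab')-\tr(a'b)$, on a
space of dimension $2\beta_{j-1}\beta_j$. Therefore
$\rank d_j\le\beta_{j-1}\beta_j$, and
$$1=\dim\mathcal E\ge\sum_j\beta_j^2-\sum_j\beta_{j-1}\beta_j
=\frac12\sum_{j=1}^q(\beta_{j-1}-\beta_j)^2.$$
The integers $\beta_{j-1}-\beta_j$ are the entries of $x^Y-x^X$. They add up to
zero and are not all zero, so they form a root.
\end{proof}

Let $\Pi(G)$ be the convex hull of the jump vectors of the chains in $\cC(G)$.

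\begin{lemma}\label{lem:poly}
The polytope $\Pi(G)$ consists of the vectors $x\in\mathbb R^q$ such that
\begin{equation}\label{eq:base}
x_1+\dots+x_q=\dim R,\qquad x(S)\le f_G(S)\quad
\text{for all }S\subseteq\{1,\dots,q\}.
\end{equation}
Moreover, $f_G$ is submodular, that is,
$f_G(S\cap T)+f_G(S\cup T)\le f_G(S)+f_G(T)$.
\end{lemma}

\begin{proof}
The points of $\Pi(G)$ satisfy \eqref{eq:base} by Lemma~\ref{lem:max}. If
$\theta$ exposes an edge of $\Pi(G)$, then $\cC_\theta$ has more than one element
and is closed under sums. So it contains a pair as in Lemma~\ref{lem:root}, and
the edge is parallel to a root.

Fix an ordering of the indices, and let $y$ be a vertex maximizing a functional
whose entries strictly decrease along this ordering. Each edge leaving $y$
points along a root whose entry $-1$ precedes its entry $1$. Hence $y$ maximizes
every $\theta$ whose entries weakly decrease along the ordering. In particular,
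$y(S)=f_G(S)$ for every initial segment $S$ of the ordering.

Such a $\theta$ is a multiple of $(1,\dots,1)$ plus a nonnegative combination of
indicator vectors of initial segments. So \eqref{eq:base} implies
$\theta\cdot x\le\theta\cdot y$. As every $\theta$ decreases weakly along some
ordering, \eqref{eq:base} implies $x\in\Pi(G)$.

Finally, choose an ordering in which $S\cap T$ and $S\cup T$ are initial
segments. Then $f_G(S\cap T)+f_G(S\cup T)=y(S)+y(T)\le f_G(S)+f_G(T)$.
\end{proof}

It remains to show that every integer point of $\Pi(G)$ comes from a chain.

\begin{theorem}\label{th:chain}
A vector $x\in\mathbb Z^q$ is the jump vector of a chain containing $G$ if and
only if it satisfies \eqref{eq:base}.
\end{theorem}

\begin{proof}
Necessity is part of Lemma~\ref{lem:poly}. We prove sufficiency by descending
induction on $\sum_j\dim G_j$. By Lemma~\ref{lem:poly}, $x$ lies in the relative
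interior of a face $\mathcal F$ of $\Pi(G)$. Choose $\theta$ exposing
$\mathcal F$ (take $\theta=0$ if $\mathcal F=\Pi(G)$). Then $\mathcal F$ is the
convex hull of the jump vectors of the chains in $\cC_\theta$. Let $H$ be the
least element of $\cC_\theta$. If it is the only one, then $x=x^H$ and we are
done.

Otherwise, let $G'$ be a minimal element of $\cC_\theta\setminus\{H\}$. Since
$G'\supsetneq G$, it suffices to prove that $x(S)\le f_{G'}(S)$ for all $S$.

If $y\mapsto y(S)$ is constant on $\mathcal F$, then
$x(S)=x^{G'}(S)\le f_{G'}(S)$. If it is not, let $X\in\cC_\theta$ maximize it on
$\mathcal F$. As $x$ is an integer point in the relative interior of
$\mathcal F$, we have $x(S)\le x^X(S)-1$. By minimality, $X\cap G'$ is either
$H$ or $G'$. So, by \eqref{eq:mod} and Lemma~\ref{lem:root}, the vector
$$x^{X+G'}-x^X=x^{G'}-x^{X\cap G'}$$
is zero or a root. Consequently,
$x(S)\le x^X(S)-1\le x^{X+G'}(S)\le f_{G'}(S)$.
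\end{proof}

\section{A characterization of the attainable Jordan structures}\label{sec:main}

We first translate attainability into the existence of a chain. For
unrestricted perturbations, the use of chains to describe closures of
similarity orbits is classical (see, for instance, \cite{kp}). The restriction
on the rows turns into a lower bound on the chain.

Fix an eigenvalue $\mu$ of $A$ and partitions $w^0,\dots,w^t$ as in a splitting.
Set $N:=A-\mu I$ and $u:=W(\mu,A_u)$. Let $x$ be the concatenation
\begin{equation}\label{eq:x}
x:=(w^0_1-u_1,\dots,w^0_n-u_n;\ w^1;\ \dots;\ w^t),
\end{equation}
where only the nonzero parts of $w^1,\dots,w^t$ are listed. Its length is some
$q\le2n$, and its entries add up to $\dim\cR_\mu$. The semicolons divide
$\{1,\dots,q\}$ into {\em segments}, numbered $0,\dots,t$. The subspaces
$$G_j:=\cR_\mu\cap\im N^j,\qquad0\le j\le q,$$
form a chain $G$ for the restriction of $N$ to $\cR_\mu$, with $G_j=0$ for
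$j\ge n$.

\begin{lemma}\label{lem:flag}
A splitting is attainable if and only if, for each $\mu$, the vector
\eqref{eq:x} is the jump vector of a chain in $\cR_\mu$ containing $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:red} and a shift, we may assume that $\mu=0$ and $A=N$ acts on
$V:=\ker N^n$. We consider all perturbations with image in $R:=\cR_\mu$, and we
write $N_u$ for the map induced on $V/R$.

We first prove the ``only if'' part. Let $N'$ be a perturbation realizing the
splitting, with $\mu_0:=0$ and other eigenvalues $\mu_1,\dots,\mu_t$. Define
$V_0:=V$ and $V_j:=(N'-\mu_lI)V_{j-1}$ for $j$ in segment $l$, and put
$X'_j:=V_j\cap R$.

Since $N'$ induces $N_u$ on $V/R$, the subspace $V_j$ projects onto $\im N_u^j$
for $j\le n$, and $V_n\subseteq R$. Hence
$\dim X'_{j-1}-\dim X'_j=x_j$ for all $j$. Also,
$(N'-\mu_lI)X'_{j-1}\subseteq X'_j$ for $j$ in segment $l$.

Now let $N'\to N$ along a sequence, so that every $\mu_l\to0$. By compactness of
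the Grassmannians, we may assume that each $X'_j$ converges to a subspace $X_j$.
These limits form a chain $X$ with jump vector $x$. If $j\le n$ and
$g=N^jh\in G_j$, then $(N')^jh\in R$, because $N$ and $N'$ agree modulo $R$. So
$(N')^jh\in X'_j$, and in the limit $g\in X_j$. Thus $X\supseteq G$.

For the ``if'' part, let $X\supseteq G$ have jump vector $x$. Set
$$V_j:=X_j+\im N^j,\qquad Q_j:=V_{j-1}/V_j.$$
Then $NV_{j-1}\subseteq V_j$. Since $X_j\cap\im N^j=G_j$, we have
$\dim V_j=\dim X_j+\rank N_u^j$, and so $\dim Q_j=x_j+u_j$. That is, the
dimensions of the $Q_j$ along segment $l$ are the parts of $w^l$.

Suppose that $j$ and $j+1$ lie in the same segment, and let
$\alpha_j:Q_j\to Q_{j+1}$ be induced by $N$. The image of $X_j$ in $Q_{j+1}$
contains a complement $C$ of $\im\alpha_j$, since $V_j=X_j+NV_{j-1}$. As
$\dim Q_j\ge\dim Q_{j+1}$, there is a map $\gamma_j:Q_j\to C$ that sends
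$\ker\alpha_j$ onto $C$ and vanishes on a complement of $\ker\alpha_j$. Then
$\alpha_j+\delta\gamma_j$ is surjective for every $\delta\neq0$.

Choose complements $V_{j-1}=C_j\oplus V_j$. Take $\mu_0:=0$ and any distinct
nonzero numbers $\mu_1,\dots,\mu_t$. For $j$ in segment $l$, define
$$E|_{C_j}:=\mu_lI+\delta\Gamma_j,$$
where $\Gamma_j:C_j\to X_j$ lifts $\gamma_j$, and $\Gamma_j:=0$ if $j$ is the
last index of its segment. For $l\ge1$ we have $j>n$, and then
$C_j\subseteq V_{j-1}\subseteq R$. So $\im E\subseteq R$.

The map $N+E$ preserves every $V_j$. If segment $l$ is $\{a+1,\dots,b\}$, then
$N+E-\mu_lI$ is nilpotent on $V_a/V_b$, and it induces the surjections
$\alpha_j+\delta\gamma_j$ for $a<j<b$. Hence its $i$th power has image
$V_{a+i}/V_b$ for $0\le i\le b-a$. Since the $\mu_l$ are distinct,
$W(\mu_l,N+E)=w^l$ for all $l$. Finally, $E\to0$ as
$\delta,\mu_1,\dots,\mu_t\to0$.
\end{proof}

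We can now answer Q1.

\begin{theorem}\label{th:main}
{\rm (Characterization of the attainable Jordan structures).}
Let $A\in\CC^{n\times n}$ and $B\in\CC^{n\times k}$. A splitting of $A$ is
attainable if and only if the following holds at each eigenvalue $\mu$. Let
$N:=A-\mu I$ and $v:=w^1\cup\dots\cup w^t$. Then, for all $0\le m\le n$ and all
$S=\{s_1<\dots<s_p\}\subseteq\{1,\dots,n\}$,
\begin{equation}\label{eq:main}
\sum_{j\in S}\big(w^0_j-W_j(\mu,A_u)\big)+\sum_{i=1}^mv_i\ \le\ f_\mu(S,m),
\end{equation}
where
$$f_\mu(S,m):=\dim\cR_\mu-\dim\Big(N^{p+m}\cR_\mu
+\sum_{i=1}^pN^{p+m-i}\big(\cR_\mu\cap\im N^{s_i}\big)\Big).$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:flag} and Theorem~\ref{th:chain}, attainability is equivalent
to
$$x(S\cup S')\le f_G(S\cup S')$$
for all $\mu$, all $S\subseteq\{1,\dots,n\}$ and all
$S'\subseteq\{n+1,\dots,q\}$. Since $G_j=0$ for $j>n$, the right-hand side is
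$f_\mu(S,m)$ with $m=|S'|$. The largest value of $x(S')$ with $|S'|=m$ is
$v_1+\dots+v_m$. This gives \eqref{eq:main} for $m\le q-n$. For larger $m$ the
left-hand side of \eqref{eq:main} does not change, and $f_\mu(S,m)$ does not
decrease.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:flag} shows that the new eigenvalues can be placed
at any distinct points sufficiently close to $\mu$ and different from it.
\end{remark}

\begin{remark}
Although \eqref{eq:main} consists of exponentially many inequalities, it can be
checked efficiently. The function $S\mapsto f_G(S)-x(S)$ is submodular by
Lemma~\ref{lem:poly}, and each of its values is obtained from ranks. Submodular
functions can be minimized in polynomial time \cite{gls}. So attainability is
decidable in polynomial time when $A$, $B$ and the eigenvalues of $A$ are
rational.
\end{remark}

\begin{example}\label{ex:special}
Suppose that $\cR$ has an $A$-invariant complement. Then $G_j=N^j\cR_\mu$, so
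$f_\mu(S,m)$ is the sum of the first $p+m$ parts of $W(\mu,A|_\cR)$. The
conditions say that $w^0-u$ is nonnegative and that, once it is sorted,
$$(w^0-u)\cup v\prec W(\mu,A|_\cR).$$
For $B=I$ this is the theorem of \cite{bt,mp}.

Suppose instead that $B$ has one column. Then the invariant subspaces of
$\cR_\mu$ are totally ordered, and Lemma~\ref{lem:flag} reduces to
$$0\le w^0_j-u_j\le1\ \text{ for all }j,\qquad v_1\le1,\qquad
w^0\prec W(\mu,A).$$
\end{example}

\begin{example}\label{ex:seven}
Let $A$ act on the basis $a_1,a_2,a_3,b_1,b_2,c,d$ of $\CC^7$ by
$$a_1\mapsto a_2\mapsto a_3\mapsto0,\qquad b_1\mapsto b_2\mapsto0,\qquad
c\mapsto0,\qquad d\mapsto0,$$
and let $B:=[\,a_2+c\ \ b_2\,]$ and $B':=[\,b_1\ \ a_3\,]$. For both pairs the
controllability indices are $(2,1)$, the Jordan blocks of $A|_\cR$ have sizes
$(2,1)$, and those of $A_u$ have sizes $(2,1,1)$. Consider the nilpotent
structure with blocks of sizes $(3,2,2)$, that is, $w^0=(3,3,1)$ and $t=0$.

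It is attainable for $(A,B)$, through the perturbation
$d\mapsto\delta(a_2+c)$. For $(A,B')$ we have
$\cR=\langle b_1,b_2,a_3\rangle$, $A\cR=\langle b_2\rangle$ and
$\cR\cap\im A^2=\langle a_3\rangle$. So $f_0(\{2\},0)=1<2=w^0_2-u_2$, and the
structure is not attainable.

Hence no criterion can be written only in terms of the feedback invariants of
$(A,B)$ and the Jordan forms of $A$ and $A|_\cR$.
\end{example}

\begin{remark}
The closure of a bundle is the union of the closures of the orbits obtained by
coalescing eigenvalues, that is, by taking unions of their Weyr characteristics
(see \cite{eek} for matrices and \cite{dd} for pencils). Accordingly, for $B=I$
only $w^0\cup v$ matters. This fails for row perturbations. Take
$$A=\begin{bmatrix}0&1&0\\0&0&0\\0&0&0\end{bmatrix},\qquad
B=\begin{bmatrix}1&0\\0&1\\0&0\end{bmatrix},\qquad w^0=(1),\quad w^1=(2).$$
The coalesced structure $(2,1)$ is that of $A$ itself, but \eqref{eq:main} fails
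for $S=\emptyset$ and $m=1$.
\end{remark}

\subsection{Regular matrix pencils and polynomials}

Let $P(\la)=\sum_{i=0}^d\la^iP_i$ be an $r\times r$ matrix polynomial with
$\det P\not\equiv0$, and let $B\in\CC^{r\times k}$. We consider the
perturbations $P(\la)+B\Delta(\la)$, where
$\Delta(\la)=\sum_{i=0}^d\la^i\Delta_i$ is small. A M\"obius transformation
preserves this class of perturbations, and it moves the eigenvalues (including
the infinite one) without changing their partial multiplicities \cite{mmmm}. So
we may assume that $P_d$ is invertible. Let $C$ be the block companion matrix of
$\widetilde P:=P_d^{-1}P$, with the coefficients in its first block row. Set
$\widetilde B:=P_d^{-1}B$, and let $\widehat B$ be the block column with first
block $\widetilde B$ and remaining blocks zero.

\begin{theorem}\label{th:poly}
The eigenvalue structures of $P+B\Delta$ for arbitrarily small $\Delta$ are
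those given by Theorem~\ref{th:main} for the pair $(C,\widehat B)$.
\end{theorem}

\begin{proof}
For small $\Delta$,
$$(P_d+B\Delta_d)^{-1}(P+B\Delta)=\widetilde P+\widetilde B\widetilde\Delta,
\qquad
\widetilde\Delta:=(I+\Delta_d\widetilde B)^{-1}(\Delta-\Delta_d\widetilde P).$$
The polynomial $\widetilde\Delta$ is small and has degree less than $d$. Every
small polynomial of degree less than $d$ arises in this way, with $\Delta_d=0$.
The companion matrix of $\widetilde P+\widetilde B\widetilde\Delta$ is
$C+\widehat BF$, where $-F$ lists the coefficients of $\widetilde\Delta$. It has
the same eigenvalues and partial multiplicities as $P+B\Delta$.
\end{proof}

\section{The problem for singular pencils is NP-hard}\label{sec:hard}

Consider a pencil $L=\left[\begin{smallmatrix}L_1\\L_2\end{smallmatrix}\right]$
in which only the $k$ rows of $L_2$ are perturbed. Let $\cP_t$ be the space of
polynomial row vectors with $k$ entries and degree at most $t$, and set
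$$\cI_t(L):=\{p\in\cP_t:\ yL_1+pL_2=0
\text{ for some polynomial row $y$ with }\deg y\le t\}.$$
Clearly $\cI_t(L)+\la\cI_t(L)\subseteq\cI_{t+1}(L)$. Also, $\cI_t(L)$ is the
kernel of a linear map that depends continuously on $L_2$. So if $L'\to L$ with
$L_1$ fixed, every limit of the spaces $\cI_t(L')$ lies in $\cI_t(L)$.

Let $\nu_t(L)$ be the dimension of the space of left null vectors of $L$ of
degree at most $t$. Then
\begin{equation}\label{eq:nu}
\nu_t(L)=\nu_t(L_1)+\dim\cI_t(L)=\sum_i\max\{0,\,t+1-\eta_i\},
\end{equation}
where the $\eta_i$ are the left minimal indices of $L$. In what follows, $L_1$
has full column rank at every finite and infinite point. Then so does $L$, and
its Kronecker form is determined by the numbers $\dim\cI_t(L)$.

We assemble $L$ from the following pieces. Let
$\varphi(\sum_lp_l\la^l)=\sum_{l=0}^ep_lc_l$ be a linear functional on $\cP_e$,
with $c_l\in\CC^k$. To $\varphi$ we attach
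\begin{itemize}
\item a diagonal block of $L_1$ of size $(e+3)\times(e+2)$, with $\la$ on the
diagonal, $-1$ on the subdiagonal and zeros elsewhere, and
\item the constant columns $c_0,\dots,c_e,c_{e+1}:=0$ in the part of $L_2$ below
this block.
\end{itemize}

\begin{lemma}\label{lem:hankel}
If $L$ is assembled in this way, then $\cI_t(L)$ consists of the $p\in\cP_t$
such that $\varphi(\la^hp)=0$ for each of the functionals $\varphi$, defined on
$\cP_e$, and all $0\le h\le e-t$.
\end{lemma}

\begin{proof}
The equations for one block are $y_{i+1}=\la y_i+pc_i$, for $0\le i\le e+1$.
Given $y_0$ of degree at most $t$, all the $y_i$ have degree at most $t$ if and
only if the coefficient of $\la^t$ vanishes in $y_0,\dots,y_{e+1}$. For $i\le t$
this is achieved by choosing the coefficient of $\la^{t-i}$ in $y_0$. For $i>t$
the coefficient in question equals $\varphi(\la^{i-1-t}p)$.
\end{proof}

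\begin{theorem}\label{th:hard}
It is NP-hard to decide, given a pencil with rational coefficients, a set of its
rows and a Kronecker canonical form, whether that form is attained by
arbitrarily small complex perturbations of those rows. This holds already for
pencils whose only invariants are left minimal indices.
\end{theorem}

\begin{proof}
We reduce from the NP-complete problem of deciding whether a simple graph has a
clique with $c$ vertices \cite{karp}. Let the graph have $k\ge c\ge2$ vertices
and $d+1\ge2$ edges. Represent the edges by rows
$g_0,\dots,g_d\in\CC^{1\times k}$, each being the difference of the unit vectors
of its endpoints. Set
$$\mathcal U:=\operatorname{span}\{\la^ig_i:0\le i\le d\}\subseteq\cP_d,\qquad
T:=2cd,\qquad D:=d+T.$$
Assemble $L$ from a rational basis of the annihilator of $\mathcal U$ in the
dual of $\cP_d$, together with $k(D+1)$ copies of the zero functional on
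$\cP_D$. This pencil can be constructed in polynomial time.

By Lemma~\ref{lem:hankel}, $\cI_d(L)=\mathcal U$ and $\cI_t(L)=\cP_t$ for $t>d$.
For $t<d$ we have $\cI_t(L)=0$. Indeed, if $p\ne0$ and $p,\la p\in\mathcal U$,
then the leading coefficient of $p$ is proportional to two different edges,
which is impossible.

We claim that the graph has a clique with $c$ vertices if and only if there are
perturbations $L'$ of the last $k$ rows, arbitrarily close to $L$, with
\begin{equation}\label{eq:target}
\dim\cI_t(L')=\begin{cases}0,&t<d,\\ \binom c2,&t=d,\\
(c-1)(t+1),&d<t\le D,\\ k(t+1),&t>D.\end{cases}
\end{equation}

Suppose first that there is such a clique, and let $K\subseteq\CC^{1\times k}$
be spanned by its edges. Then $\dim K=c-1$, and $K$ contains exactly $\binom c2$
of the $g_i$. Replace the zero functionals by small functionals that span the
annihilator of $K[\la]\cap\cP_D$. By Lemma~\ref{lem:hankel}, the new pencil has
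$\cI_t(L')=\cI_t(L)\cap K[\la]$ for $t\le D$, and $\cI_t(L')=\cP_t$ for $t>D$.
This gives \eqref{eq:target}.

Conversely, let $L'\to L$ along a sequence satisfying \eqref{eq:target}. After
passing to a subsequence, $\cI_d(L')\to V\subseteq\mathcal U$ and
$\cI_D(L')\to V'$. We have
$$\dim V=\binom c2,\qquad\dim V'=(c-1)(D+1),\qquad
\la^hV\subseteq V'\quad(0\le h\le T).$$
The space $V$ has a basis with leading terms $\la^ig_i$, where $i$ runs over a
set $\Gamma$ of $\binom c2$ indices. Let $\rho$ be the rank of
$\{g_i:i\in\Gamma\}$. For each $l$ with $d\le l\le T$ and each $i\in\Gamma$, the
space $V'$ contains a vector with leading term $\la^lg_i$. Hence
$$\rho\,(T-d+1)\le(c-1)(T+d+1).$$
If $\rho\ge c$, this gives $T+1\le(2c-1)d$, which is false. So $\rho\le c-1$. A
connected graph whose edges have rank $r$ has $r+1$ vertices, and thus at most
$\binom{r+1}2$ edges. Adding over the components, we see that $\binom c2$ edges
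of rank at most $c-1$ must form a clique with $c$ vertices. This proves the
claim.

By \eqref{eq:nu}, the Kronecker form prescribed by \eqref{eq:target} is computed
in polynomial time from the second differences of $\nu_t$, which vanish for
$t>D+2$. If one of them is negative, no pencil satisfies \eqref{eq:target}. In
that case there is no clique, and the reduction outputs a fixed negative
instance.
\end{proof}

\section{Conclusions and open questions}\label{sec:concl}

We have determined all Jordan structures that arise from small perturbations of
prescribed rows of a matrix (Theorem~\ref{th:main}), and of a regular matrix
pencil or polynomial (Theorem~\ref{th:poly}). We have also shown that the
problem for singular pencils is NP-hard (Theorem~\ref{th:hard}). The following
questions are not settled here:
\begin{itemize}
\item The number of perturbed rows in Theorem~\ref{th:hard} is unbounded. Is the
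singular problem solvable in polynomial time when this number is fixed?
\item Which Jordan structures are attained when the perturbation is confined to
a submatrix, that is, by $A+BFC$ with $F$ small?
\item Which conditions replace \eqref{eq:main} for real perturbations of real
matrices?
\end{itemize}

\end{document}
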